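# A short proof that noncommutative Novikov algebras embed into differential algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolesnikov and Sartayev proved that every noncommutative Novikov algebra embeds into an associative algebra with a derivation. We prove this by writing down a faithful representation. One defining identity says that the algebra is a bimodule. The other says that a derivation on the positive part of the tensor algebra of this bimodule is well defined. The rest follows from the Leibniz rule. The proof is self-contained and works over any commutative ring.

## 1. Introduction

Let $k$ be a commutative ring with $1$. A *noncommutative Novikov algebra* (or $D\mathrm{As}$-algebra) is a $k$-module $D$ with bilinear operations $\prec,\succ$ satisfying

$$x\succ(y\prec z)=(x\succ y)\prec z, \tag{N1}$$

$$(x\prec y)\succ z+(x\prec y)\prec z=x\succ(y\succ z)+x\prec(y\succ z). \tag{N2}$$

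Loday [7] observed that these identities hold in every associative algebra with a derivation $d$, for $x\prec y=x\,d(y)$ and $x\succ y=d(x)\,y$. We prove the converse.

**Theorem 1.** *For every noncommutative Novikov algebra $D$ there are an associative algebra $A$, a derivation $d$ of $A$, and an injective linear map $\rho\colon D\to A$ such that*

$$\rho(x\prec y)=\rho(x)\,d(\rho(y)),\qquad \rho(x\succ y)=d(\rho(x))\,\rho(y)\qquad(x,y\in D).$$

### Previous proofs

Over a field, Theorem 1 is the main theorem of Kolesnikov and Sartayev [5, Theorem 2]. Its commutative counterpart is due to Bokut, Chen and Zhang [2], and for free Novikov algebras to Dzhumadil'daev and Löfwall [3]. There are two proofs in [5].

The first imports from [6] the fact that (N1) and (N2) imply all multilinear identities of the operations $x\,d(y)$ and $d(x)\,y$. This fact is essentially Theorem 1 for free algebras, and it rests on [3] and on Manin products of operads. The proof then identifies the free algebra with the weight $-1$ part of the free differential algebra (the *weight criterion*) and passes to quotients. This route is extended to other operads in [4]. The operads that satisfy the weight criterion are characterized in [10].

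The second proof is independent of [3] and [6]. It presents the universal differential envelope by an infinite rewriting system and proves confluence in weight $-1$. This takes an induction on a "potential" and several pages of computations with critical pairs.

I know of no other proof.

### What is new

The proof in Section 2 is a direct construction. We take $A=\operatorname{End}_k M$ and $d=[t,-]$ for an explicit module $M$ and an explicit operator $t$. Each of (N1) and (N2) is used once. We need no result on free Novikov algebras or operads, no weight criterion, and no basis, monomial order or rewriting. Second and higher derivatives never occur, and $k$ need not be a field.

Section 3 is not needed for Theorem 1. It recovers the results on free algebras that the first proof in [5] takes as input, and it computes all negative weight components of the universal envelope. It also shows that the same construction proves the commutative theorem of [2].

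The formula $f\mapsto\partial f-f\partial$ used below is the classical way to extend a derivation to a ring or module of quotients; see, for example, [1, 9] for that subject. Building positive degrees out of maps defined on negative degrees is in the spirit of Tanaka's prolongation of graded Lie algebras [8]. No result from these sources is used.

## 2. Proof of Theorem 1

### Step 1. Identity (N1) gives a graded algebra $T$

Let $D'=\{x' : x\in D\}$ be a second copy of the $k$-module $D$, and let $B$ be the unital tensor algebra of $D'$ over $k$. The rules

$$x'y=x\succ y,\qquad xy'=x\prec y \tag{1}$$

make $D$ a left and a right $B$-module. Identity (N1) says that the two actions commute. So $D$ is a $B$-bimodule, and we can form its tensor algebra

$$T=\bigoplus_{n\ge0}T_n,\qquad T_0=B,\quad T_1=D,\quad T_n=D\otimes_B\cdots\otimes_B D\ \ (n\text{ factors}).$$

The equations (1) hold in $T$. For $j\in\mathbb Z$ let $T_{>j}$ be the sum of the $T_n$ with $n>j$. It is an ideal of $T$, and it equals $T$ when $j<0$.

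### Step 2. Identity (N2) gives a derivation $\partial\colon T_{>0}\to T$

For $n\ge1$ define $\partial\colon T_n\to T_{n-1}$ by

$$\partial(x_1\cdots x_n)=\sum_{i=1}^n x_1\cdots x_i'\cdots x_n\qquad(x_i\in D). \tag{2}$$

We check that this is well defined. Since $D'$ generates $B$, the module $T_n$ is the quotient of the $n$-th tensor power of $D$ over $k$ by the relations

$$u\,(x\prec y)\,z\,v=u\,x\,(y\succ z)\,v,$$

where $x,y,z\in D$ and $u,v$ are possibly empty words in elements of $D$. Apply the right side of (2) to both sides of such a relation. The terms with the prime inside $u$ or $v$ agree, because $(x\prec y)z=x(y\succ z)$ in $T$. The remaining terms agree because

$$(x\prec y)'z+(x\prec y)z'=x'(y\succ z)+x(y\succ z)',$$

which by (1) is exactly (N2).

It is clear from (2) that $\partial x=x'$ for $x\in D$, and that the Leibniz rule holds:

$$\partial(ab)=(\partial a)b+a(\partial b)\qquad(a,b\in T_{>0}).$$

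### Step 3. The module $M$

For $j\in\mathbb Z$ let $M_j$ be the $k$-module of all homomorphisms of left $T$-modules

$$f\colon T_{>j}\to T_{>0}$$

that lower degree by $j$, that is, $f(T_n)\subseteq T_{n-j}$. Put $M=\bigoplus_{j\in\mathbb Z}M_j$. For $a\in T_m$ and $f\in M_j$ define $a\cdot f\in M_{j-m}$ by

$$(a\cdot f)(u)=f(ua)\qquad(u\in T_{>j-m}).$$

Since $(a\cdot(b\cdot f))(u)=f(uab)$, this makes $M$ a left $T$-module. Let $\rho\colon T\to A=\operatorname{End}_kM$ be the corresponding algebra homomorphism.

Let $e\in M_0$ be the identity map of $T_{>0}$, and let $m>0$. For $a\in T_m$, the map $a\cdot e$ is right multiplication by $a$, defined on all of $T$. Every $f\in M_{-m}$ is of this form for exactly one $a$, namely $a=f(1)$. Thus

$$T_m\to M_{-m},\quad a\mapsto a\cdot e,\quad\text{is bijective for } m>0. \tag{3}$$

In particular, **$\rho$ is injective on $D=T_1$.**

### Step 4. The operator $t$

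Define $t\colon M_j\to M_{j+1}$ as follows, using (3) in the first case:

$$t(a\cdot e)=(\partial a)\cdot e\qquad\text{if } j<0,\ a\in T_{-j}; \tag{4}$$

$$(tf)(u)=\partial(f(u))-f(\partial u)\qquad\text{if } j\ge0,\ f\in M_j,\ u\in T_{>j+1}. \tag{5}$$

The map $tf$ in (5) lowers degree by $j+1$. We must check that it is $T$-linear. The ideal $T_{>j+1}$ is spanned by the products $av$ with $a\in T_{>0}$ and $v\in T_{>j}$. For these,

$$(tf)(av)=\partial\big(af(v)\big)-f\big((\partial a)v+a\,\partial v\big)=a\,\partial(f(v))-f(a\,\partial v),$$

because the two terms $(\partial a)f(v)$ cancel. Replacing $a$ by $ba$, where $b\in T$, multiplies the last expression on the left by $b$. So $tf\in M_{j+1}$.

Formula (5) also holds for $j=-1$. Indeed, for $f=x\cdot e$ with $x\in D$ it reads $ux'=\partial(ux)-(\partial u)x$.

### Step 5. The commutator

We claim that for all $x\in D$ and $f\in M_j$,

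$$t(x\cdot f)-x\cdot(tf)=x'\cdot f. \tag{6}$$

If $j<0$, write $f=a\cdot e$. By (4), the left side is $(\partial(xa)-x\,\partial a)\cdot e=(x'a)\cdot e=x'\cdot f$.

If $j\ge0$, then (5) applies to both $f$ and $x\cdot f$. The value of the left side at $u\in T_{>j}$ is therefore

$$\Big(\partial(f(ux))-f\big((\partial u)x\big)\Big)-\Big(\partial(f(ux))-f\big(\partial(ux)\big)\Big)=f(ux')=(x'\cdot f)(u).$$

This proves (6).

Let $d$ be the derivation $c\mapsto tc-ct$ of $A$. Then (6) says that $d(\rho(x))=\rho(x')$. By (1),

$$\rho(x)\,d(\rho(y))=\rho(xy')=\rho(x\prec y),\qquad d(\rho(x))\,\rho(y)=\rho(x'y)=\rho(x\succ y).$$

Theorem 1 is proved. ∎

**Example.** Let $k$ be a field of characteristic not $2$, and let $D=kx$ with $x\prec x=x$ and $x\succ x=-x$. In $T$ we have $xx=(xx')x=x(x'x)=-xx$, so $T_{>1}=0$. Then $M$ has the basis $x\cdot e,\ e$, and the construction gives the matrix units $\rho(x)=E_{12}$ and $t=E_{21}$.

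This example shows why we keep the modules $M_j$ separate. A ring of quotients would identify maps that agree in high degrees, and here it would be zero.

## 3. Further consequences

### 3.1. Free algebras and the universal envelope

In a differential algebra write $a'$ and $a^{(n)}$ for the derivatives of $a$. The *weight* of a formal product $x_1^{(n_1)}\cdots x_r^{(n_r)}$ is $\sum_i(n_i-1)$. The next lemma is a form of the weight criterion of [5]; we give a different proof.

**Lemma 2.** *Let $D$ be a submodule of an associative differential algebra, with $xy',x'y\in D$ for all $x,y\in D$. Then every product $x_1^{(n_1)}\cdots x_r^{(n_r)}$ with $x_i\in D$ and of weight $-m<0$ lies in $D^m$, the span of the products of $m$ elements of $D$.*

*Proof.* Adjoin a unit with $1'=0$, and put $D^0=k1$. The Leibniz rule gives $(D^n)'\subseteq D^{n-1}$ for $n\ge2$. For $j\in\mathbb Z$ let

$$P_j=\{a: D^paD^q\subseteq D^{p+q-j}\text{ for all }p,q\ge0\text{ with }p+q>j\}.$$

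Then $D\subseteq P_{-1}$, and $P_{-m}\subseteq D^m$ for $m>0$. So it suffices to prove $P_iP_j\subseteq P_{i+j}$ and $(P_j)'\subseteq P_{j+1}$.

Let $a\in P_i$, $b\in P_j$ and $p+q>i+j$. Then $p>i$ or $q>j$. In the first case $D^pabD^q\subseteq D^{p-i}bD^q\subseteq D^{p+q-i-j}$. The second case is symmetric.

Now let $a\in P_j$, $u\in D^p$, $v\in D^q$ and $p+q>j+1$. We have

$$ua'v=(uav)'-u'av-uav'.$$

The first term lies in $D^{p+q-j-1}$. So does the second. This is clear for $p=0$ and for $p\ge2$. For $p=1$ we have $q>j$, so $av$, and hence $u'av$, lies in $D^{q-j}$. The third term is symmetric to the second. ∎

The *universal envelope* $U$ of a noncommutative Novikov algebra $D$ is the associative differential algebra generated by the module $D$ subject to the relations (1). These relations are homogeneous, so $U=\bigoplus_j U_j$ is graded by weight.

**Corollary 3.**

(a) *The free noncommutative Novikov algebra $N$ on a set $X$ is isomorphic to the weight $-1$ component of the free associative differential algebra $F$ on $X$.* (Over a field, see [5, 6].)

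(b) *For every noncommutative Novikov algebra $D$ and every $m\ge1$, multiplication induces an isomorphism $T_m=D\otimes_B\cdots\otimes_BD\to U_{-m}$.*

*Proof.* (a) Let $\tau\colon N\to(F,\prec,\succ)$ be the homomorphism fixing $X$. Take $\rho\colon N\to A$ from Theorem 1, and let $\varphi\colon F\to A$ be the differential homomorphism that agrees with $\rho$ on $X$. Then $\varphi\tau=\rho$, so $\tau$ is injective. Its image lies in the weight $-1$ component. By Lemma 2, applied to $\tau(N)$, it is the whole component.

(b) The map is well defined because $(x\prec y)z=xy'z=x(y\succ z)$ in $U$. It is surjective by Lemma 2. Its composite with the homomorphism $U\to A$ given by Theorem 1 is $\rho|_{T_m}$, which is injective by (3). ∎

### 3.2. The commutative case

A *Novikov algebra* is a $k$-module with a bilinear product $\circ$ such that $(x\circ y)\circ z=(x\circ z)\circ y$ and the associator $(x\circ y)\circ z-x\circ(y\circ z)$ is symmetric in $x,y$.

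**Theorem 4** (over a field, [2]). *Every Novikov algebra $D$ embeds into a commutative associative algebra with a derivation $d$ so that $x\circ y=x\,d(y)$.*

*Proof.* Put $x\prec y=x\circ y=y\succ x$. Then (N1) is the first Novikov identity, and in its presence (N2) is equivalent to the second.

In Step 1, take for $B$ the symmetric algebra of $D'$. It acts on $D$ by (N1). Take for $T$ the symmetric algebra of the $B$-module $D$. In Step 2 there are now additional relations, which permute the factors. Formula (2) respects them because $T$ is commutative. Steps 3–5 are unchanged.

Identify $x\in D$ with $\rho(x)$. The operator $x^{(i)}=d^i(x)$ has degree $i-1$, that is, it maps each $M_j$ to $M_{j+i-1}$. Let $C_n$ be the algebra generated by all $x^{(i)}$ with $i\le n$. The union of the $C_n$ is stable under $d$, so it remains to show that each $C_n$ is commutative. We use the following observation.

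$(*)$ *If $c\in A$ is homogeneous of degree $\ge0$ and $cz=zc=0$ for all $z\in D$, then $c=0$.*

Indeed, for $j<0$ we have $M_j\subseteq D\cdot M$ by (3), so $cM_j=0$. For $j\ge0$ and $f\in M_j$, the element $g=cf$ lies in some $M_l$ with $l\ge0$. It satisfies $g(uz)=(z\cdot g)(u)=0$ for $u\in T_{>l-1}$ and $z\in D$. These products $uz$ span $T_{>l}$, so $g=0$.

Now $C_1\subseteq\rho(T)$ is commutative. Suppose $C_n$ is commutative, with $n\ge1$. Let $a=y^{(n+1)}$ and $z\in D$. Differentiating $[z,y^{(n)}]=0$ once gives $[z,a]=0$. Differentiating $zy'=z\circ y$ exactly $n$ times gives $za\in C_n$.

Let $b=x^{(i)}$ with $i\le n+1$, and put $c=[a,b]$. It has degree $n+i-1\ge0$. Since $z$ commutes with both $a$ and $b$,

$$cz=zc=[za,b].$$

If $i\le n$, the right side vanishes, so $c=0$ by $(*)$. Thus every $(n+1)$-st derivative of an element of $D$ commutes with $C_n$. Hence the right side also vanishes for $i=n+1$, and again $c=0$. So $C_{n+1}$ is commutative. ∎
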